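\documentclass[conference,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Complementary Graph Entropy of Unions and Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complementary graph entropy $\Hb$ measures the cost of zero-error
compression when the decoder has side information. Charpenay, Le Treust and
Roumy proved that $\Hb$ takes the same value, after normalization, on a
disjoint union with rational weights and on the corresponding AND product. We
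give a short proof of this identity. Most of a large power of the union is
partitioned into exact copies of one power of the product, and both
inequalities are read off this partition. The tools are basic properties of
entropy and the weak law of large numbers. The same argument handles
irrational weights, and yields a quantitative form of the equivalence between
the linearizations of $\Hb$ on unions and on products.
\end{abstract}

\section{Introduction}

An encoder describes an i.i.d.\ source $X^n$ to a decoder that observes a
correlated sequence $Y^n$, and no decoding error is allowed.

\subsection{Colorings and the rate $\Hb$}

Following Witsenhausen \cite{Wit}, join two source symbols by an edge when
some value of $Y$ is compatible with both, and weight the vertices by the
source distribution. Zero-error encoders are the colorings of the resulting
probabilistic graph $G$. Alon and Orlitsky \cite{AO} showed that the optimal
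rate is
\begin{equation}
  \Hb(G) \doteq \lim_{n\to\infty} \frac1n H_\chi(G^{\wedge n}),
  \label{eq:Hbar}
\end{equation}
where $H_\chi$ is the least entropy of a coloring and $G^{\wedge n}$ is the
$n$-th AND power. Koulgi et al.\ \cite{KTRR} identified this limit with the
complementary graph entropy of K\"orner and Longo \cite{KL}. As in \cite{CLR},
we work with the expression \eqref{eq:Hbar}.

\subsection{Two ways of combining sources}

Consider several independent sources with graphs $(G_a)_{a\in\cA}$. If all of
them emit at each time, the graph of the problem is the AND product
$\bigwedge_a G_a$. If a single source emits, and its random index is known at
both ends, the graph is a disjoint union $\bigsqcup^{P_A}_a G_a$. Tuncel et
al.\ \cite{TNKR} proved that $\Hb$ is subadditive for both operations. The main
theorem of Charpenay, Le Treust and Roumy \cite[Theorem III.2]{CLR} expresses
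the rate of the second problem exactly through that of the first.

\subsection{Related work}

The proof in \cite{CLR} expands a power of the union by distributivity and
restricts it to typical index sequences, which needs a two-sided estimate of
$H_\chi$ on induced subgraphs. The remaining components are products with
varying exponents. They are enlarged for one inequality and reduced for the
other, merged by a lemma from \cite{CLR22} on isomorphic components, and
corrected by subadditivity. These steps form Lemmas 1--4 and 9 of \cite{CLR}.
The journal version \cite{CLR24} relates the theorem to the zero-error
capacity, for which Schrijver \cite{Sch} proved an analogous equivalence
between sums and products.

The identity can also be deduced from Vrana's results \cite{Vra}. Combined with
Marton's formula \cite{Mar}, they express $\Hb$ as a maximum of functions that
are additive under $\wedge$ and affine under $\sqcup$. This route rests on the
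duality theorem for the asymptotic spectrum of graphs \cite{Zui} and on
covering arguments in type classes.

\subsection{Contributions}

We fix in advance a quota of symbols for each source, slightly below its
expected number of emissions. We keep the first symbols of each source up to
its quota, and freeze all the others. Whenever the quotas are met, what remains
is \emph{one and the same} probabilistic graph, with exactly the right
distribution. Products with different exponents therefore never have to be
compared, and a single partition gives both inequalities. No result of
\cite{CLR}, or any other theorem on $\Hb$, is assumed in this proof.

The ingredients are classical. Such quotas appear in the multiplexing scheme
for channels whose state is known at both ends \cite{GV}, \cite[Ch.~7]{EK}.
Sending an unlikely sequence uncoded after a flag is standard
\cite{KTRR,CLR}, and one coloring is reused on isomorphic components in
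\cite{CLR22}. Our contribution is their combination into the finite-length
bound of Lemma~\ref{lem:main}. This bound also leads to a proof of the
linearization theorem \cite[Theorem IV.8]{CLR} that dispenses with the
convexity, Lipschitz and type-splitting lemmas used there.

The complete proof of the main theorem consists of
Sections~\ref{sec:proofmain} and~\ref{sec:prooflemma}. Consequences are stated
in Section~\ref{sec:cons} and proved in Sections~\ref{sec:prooflin}
and~\ref{sec:proofperfect}. Section~\ref{sec:example} illustrates the
partition.

\section{Notations and definitions}

All sets of vertices and indices are finite, logarithms are in base $2$, and
$v^n$ stands for $(v_1,\dots,v_n)$. We write $\Delta_k(\cA)$ for the set of
\emph{types} of length $k$, i.e.\ the distributions on $\cA$ whose values are
multiples of $1/k$.

A \emph{probabilistic graph} $G$ is a simple graph with vertex set $\cV$,
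together with a random vertex $V\sim P_V$. A \emph{coloring} is a map $c$ on
$\cV$ that takes different values on adjacent vertices. The \emph{chromatic
entropy} $H_\chi(G)$ is the minimum of $H(c(V))$ over all colorings, and a
minimizer is called optimal.

\begin{definition}[AND product]
The vertices of $G_1\wedge\dots\wedge G_n$ are the tuples $v^n$ with $v_t$ a
vertex of $G_t$, and they carry the product distribution. Two distinct tuples
are adjacent when, in every position, their entries are equal or adjacent. An
empty product, such as $G^{\wedge 0}$, has a single vertex.
\end{definition}

\begin{definition}[Disjoint union]
Let the graphs $G_a$, $a\in\cA$, have disjoint vertex sets $\cV_a$ and
distributions $P_{V_a}$, and let $P_A$ be a distribution on $\cA$. The graph
$\bigsqcup_a^{P_A}G_a$ has the vertices and edges of all the $G_a$, and no
others. A vertex $v\in\cV_a$ has \emph{label} $a$ and probability
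$P_A(a)P_{V_a}(v)$.
\end{definition}

A pair of colorings of $G$ and $G'$ colors $G\wedge G'$, so $H_\chi$ is
subadditive under $\wedge$. By Fekete's lemma, the limit \eqref{eq:Hbar} exists.

\section{Main result}

From now on $(G_a)_{a\in\cA}$ is any family of probabilistic graphs, $P_A$ is
any distribution on $\cA$, and
\begin{equation*}
  G \doteq \bigsqcup_{a\in\cA}^{P_A} G_a
\end{equation*}
has vertex set $\cV$ and distribution $P_V$. Zero probabilities are allowed
everywhere.

\begin{theorem}\label{th:main}
Let $k\ge1$ be an integer, let $k_a\doteq\lfloor kP_A(a)\rfloor$, and let
$W\doteq\bigwedge_a G_a^{\wedge k_a}$. Then
\begin{equation}
  0 \le \Hb(G)-\frac1k\Hb(W)
    \le \Big(1-\frac1k\sum_{a}k_a\Big)\log|\cV|.
  \label{eq:round}
\end{equation}
In particular, if $P_A\in\Delta_k(\cA)$, then $\sum_a k_a=k$ and
\begin{equation}
  \Hb\Bigg(\bigsqcup_{a\in\cA}^{P_A}G_a\Bigg)
  =\frac1k\,\Hb\Bigg(\bigwedge_{a\in\cA}G_a^{\wedge kP_A(a)}\Bigg).
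  \label{eq:identity}
\end{equation}
\end{theorem}

Identity \eqref{eq:identity} is \cite[Theorem III.2]{CLR}.

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

We pass to the limit in the following bound, which is proved in
Section~\ref{sec:prooflemma}.

\begin{lemma}\label{lem:main}
Let $n\ge1$, let $(m_a)_{a\in\cA}$ be nonnegative integers with sum $m\le n$,
and let $F\doteq\bigwedge_a G_a^{\wedge m_a}$. Let $p$ be the probability that,
among $n$ independent draws from $P_A$, every $a$ occurs at least $m_a$ times.
Then
\begin{equation}
  0\le H_\chi(G^{\wedge n})-p\,H_\chi(F)\le 1+(n-pm)\log|\cV|.
  \label{eq:finite}
\end{equation}
\end{lemma}

Fix $\theta\in(0,1)$. Apply Lemma~\ref{lem:main} with $m_a=jk_a$, where
$j\doteq\lfloor\theta n/k\rfloor$, so that $F$ is $W^{\wedge j}$ up to the order
of the factors. Since $m_a\le\theta nP_A(a)$, we have $m\le n$, and the weak law
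of large numbers gives $p\to1$ as $n\to\infty$. (If $P_A(a)=0$, then $m_a=0$ and
the condition on $a$ is void.) Divide \eqref{eq:finite} by $n$. As
$j/n\to\theta/k$, the limit reads
\begin{equation*}
  0\le \Hb(G)-\frac{\theta}{k}\Hb(W)
   \le\Big(1-\frac{\theta}{k}\sum_a k_a\Big)\log|\cV|.
\end{equation*}
Letting $\theta\to1$ gives \eqref{eq:round}. \done

\section{Consequences}\label{sec:cons}

\subsection{Products of perfect graphs}

A graph is \emph{perfect} when the chromatic number and the clique number agree
on each of its induced subgraphs. The K\"orner entropy $H_\kappa$ of a
probabilistic graph is the minimum of $I(V;S)$ over the random independent sets
$S$ that contain the random vertex $V$. We recover the following single-letter
formulas; see Section~\ref{sec:proofperfect}.

\begin{corollary}[{\cite[Theorem IV.6]{CLR}}]\label{cor:perfect}
If every $G_a$ is perfect, then $\Hb(G)=\sum_aP_A(a)H_\kappa(G_a)$ and
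$\Hb(\bigwedge_aG_a)=\sum_aH_\kappa(G_a)$.
\end{corollary}

\subsection{Linearization gaps}

The distances of $\Hb$ from linearity on the union and on the product are
\begin{align*}
  D_\sqcup &\doteq \textstyle\sum_a P_A(a)\Hb(G_a)-\Hb(G),\\
  D_\wedge &\doteq \textstyle\sum_a \Hb(G_a)-\Hb\big(\bigwedge_a G_a\big).
\end{align*}
They control each other, as shown in Section~\ref{sec:prooflin}.

\begin{theorem}\label{th:lin}
For every distribution $P_A$, rational or not,
\begin{equation}
  0\le D_\wedge\min_aP_A(a)\le D_\sqcup\le D_\wedge\max_aP_A(a).
  \label{eq:gaps}
\end{equation}
In particular, if $P_A$ has full support, then
$D_\sqcup=0\Longleftrightarrow D_\wedge=0$.
\end{theorem}

The last assertion is \cite[Theorem IV.8]{CLR}.

\section{Example}\label{sec:example}

Take $\cA=\{1,2\}$, $n=5$ and quotas $(m_1,m_2)=(2,1)$, so that
$F=G_1\wedge G_1\wedge G_2$. Suppose that $v^5$ has labels $(2,1,1,2,1)$. We
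select the first two entries with label $1$ and the first entry with label $2$,
namely $(v_2,v_3,v_1)$, and we freeze $(v_4,v_5)$. When the selected entries vary
within their graphs, $v^5$ runs through a copy of $F$ in $G^{\wedge5}$. A vertex
with labels $(2,2,1,2,2)$ misses the first quota and is left out of the
partition.

\section{Proof of Lemma~\ref{lem:main}}\label{sec:prooflemma}

\subsection{Preliminary construction}

Let $V^n$ be the random vertex of $G^{\wedge n}$. Call $v^n\in\cV^n$ \emph{full}
if, for every $a$, at least $m_a$ of its entries have label $a$. The labels of
$V^n$ are i.i.d.\ with law $P_A$, so $V^n$ is full with probability $p$.

Split a full $v^n$ into two parts. The \emph{selection} $s(v^n)$ lists, label by
label, the first $m_a$ entries with label $a$; it is a vertex of $F$. The
\emph{rest} $r(v^n)\in\cV^{n-m}$ lists the other entries in their original
order. Partition the full vertices into \emph{blocks}: two of them are in the
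same block when they have the same label sequence and the same rest.

In a block $\cB$, the label sequence $a^n$ determines the set $\cI$ of selected
positions. The entries outside $\cI$ are fixed, and each $v_t$ with $t\in\cI$
ranges freely over $\cV_{a_t}$. Hence adjacency in $\cB$ is decided by the
selected entries alone, and the probability of $v^n\in\cB$ is a constant times
$\prod_{t\in\cI}P_{V_{a_t}}(v_t)$. In other words:
\begin{quote}
$(\ast)$ The map $s$ is an isomorphism from the subgraph induced by $\cB$ onto
$F$. If $\cB$ has positive probability, then given $V^n\in\cB$, the vertex
$s(V^n)$ has the distribution of $F$.
\end{quote}

\subsection{Main proof of Lemma~\ref{lem:main}}

\textbf{(Lower bound)} Let $c$ be an optimal coloring of $G^{\wedge n}$. Summing
over the blocks of positive probability,
\begin{align}
  H_\chi(G^{\wedge n})
  &\ge \sum_{\cB}\Pr(V^n\in\cB)\,H\big(c(V^n)\,\big|\,V^n\in\cB\big)
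     \label{eq:low1}\\
  &\ge p\,H_\chi(F); \label{eq:low2}
\end{align}
where \eqref{eq:low1} holds because conditioning reduces entropy, the term for
non-full vertices being dropped; and \eqref{eq:low2} holds because, by $(\ast)$,
the restriction of $c$ to a block is a coloring of a copy of $F$.

\textbf{(Upper bound)} Let $c$ be an optimal coloring of $F$, and put
\begin{equation*}
  c'(v^n)\doteq
  \begin{cases}
    \big(1,\,c(s(v^n)),\,r(v^n)\big) & \text{if $v^n$ is full},\\
    (0,\,v^n) & \text{otherwise}.
  \end{cases}
\end{equation*}
This is a coloring of $G^{\wedge n}$. Indeed, a non-full vertex has a color of
its own. Two adjacent full vertices have the same label sequence, since no edge
of $G$ joins different labels. If they also have the same rest, they lie in one
block, and $c\circ s$ separates them by $(\ast)$. Therefore
\begin{align}
  H_\chi(G^{\wedge n})
  &\le 1+p\,H\big(c'(V^n)\,\big|\,V^n\text{ full}\big)\nonumber\\
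  &\qquad+(1-p)\,n\log|\cV| \label{eq:up1}\\
  &\le 1+p\big(H_\chi(F)+(n-m)\log|\cV|\big)\nonumber\\
  &\qquad+(1-p)\,n\log|\cV|; \label{eq:up2}
\end{align}
where \eqref{eq:up1} is the chain rule applied to the first bit of $c'$; and
\eqref{eq:up2} holds because, given that $V^n$ is full, $s(V^n)$ has the
distribution of $F$ by $(\ast)$, while $r(V^n)$ takes at most $|\cV|^{n-m}$
values. Since $p(n-m)+(1-p)n=n-pm$, this proves \eqref{eq:finite}. \done

\section{Proof of Theorem~\ref{th:lin}}\label{sec:prooflin}

By \eqref{eq:Hbar} and the subadditivity of $H_\chi$, any probabilistic graphs
$F,F'$ satisfy $\Hb(F\wedge F')\le\Hb(F)+\Hb(F')$ and
$\Hb(F^{\wedge j})=j\Hb(F)$. For a vector $\mathbf{m}=(m_a)_{a\in\cA}$ of
nonnegative integers, let
\begin{equation*}
  \delta(\mathbf{m})\doteq\textstyle\sum_a m_a\Hb(G_a)
     -\Hb\big(\bigwedge_a G_a^{\wedge m_a}\big).
\end{equation*}
Adding one to $m_a$ increases the sum by $\Hb(G_a)$, and the subtracted term by
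at most as much. So $\delta$ is nondecreasing in each coordinate. Moreover
$\delta(j,\dots,j)=jD_\wedge$ for all $j\ge0$. With $\mathbf{k}=(k_a)_{a\in\cA}$
as in Theorem~\ref{th:main}, it follows that
\begin{equation*}
  0\le D_\wedge\min_a k_a\le\delta(\mathbf{k})\le D_\wedge\max_a k_a.
\end{equation*}
Divide by $k$ and let $k\to\infty$. We have $k_a/k\to P_A(a)$, hence
$\delta(\mathbf{k})/k\to D_\sqcup$ by \eqref{eq:round}. This gives
\eqref{eq:gaps}. \done

\section{Proof of Corollary~\ref{cor:perfect}}\label{sec:proofperfect}

This deduction is the one of \cite{CLR}. It uses two published facts:
$\Hb=H_\kappa$ on perfect graphs \cite{CKLMS}, and
$H_\kappa(G)=\sum_aP_A(a)H_\kappa(G_a)$ \cite[Corollary 3.4]{Sim}. The union $G$
is perfect, because chromatic and clique numbers are maxima over connected
components. The two facts then give the first formula, and $D_\sqcup=0$ for every
$P_A$. Theorem~\ref{th:lin} with $P_A$ uniform yields $D_\wedge=0$, which is the
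second formula. \done

\section{Conclusion}

Up to a set of small probability, a power of a disjoint union is partitioned into
copies of a single AND product. Restricting a coloring to these copies gives one
half of \eqref{eq:identity}, and repeating a coloring on all of them gives the
other half. Rounding the weights extends the comparison to every $P_A$, and shows
that the two linearization gaps are within constant factors of each other when
$P_A$ has full support.

\end{document}
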